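\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ba}{{\bf a}}

\begin{document}

\title[Closure conditions and the Hausdorff series]{Closure conditions, the non-associative Hausdorff Series, and Hilbert's fifth problem for $C^1$ loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closure conditions on three-webs, and with them the isotopy-invariant varieties of loops, that have a Lie theory. For any such condition the following are equivalent: the non-associative Hausdorff series is determined by finitely many of its terms; it converges in every finite dimension; every local loop of class $C^1$ is analytic in suitable coordinates. These properties hold exactly when the closure figures pass a combinatorial test. In particular, every hexagonal three-web of class $C^1$ is analytic.

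Isotopy invariance cannot be dropped. We give a loop identity for which the Hausdorff series is determined by its terms of degree at most 3, and yet can diverge in dimension 2.
\end{abstract}

\maketitle

In this article we study local loops $F(x,y)=x+y+\dots$ on a finite-dimensional vector space, and identities that hold in all isotopes of such a loop. In geometric language these are the closure conditions of three-webs. Associativity is one of them, and so are the Moufang laws, the Bol laws and the hexagon condition.

Gerritzen and Holtkamp \cite{GH} defined the non-associative Hausdorff series $H=\log(\exp(x)\exp(y))$ by means of the exponential with $\exp(x)\exp(x)=\exp(2x)$. It satisfies $H(x,x)=2x$. This normalization makes sense for every formal loop, where it gives the canonical coordinates of Akivis \cite{A1}. The components of $H$ are the operations of the tangent algebra. In general infinitely many of them are needed, and convergence has to be imposed as a hypothesis, see \cite{SM2}, \cite{SU}, \cite{MP}, \cite{MPS}.

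For groups much more is true. The series $H$ is determined by $H_2$, it always converges, and local groups of class $C^1$ are analytic, cf.\ \cite{Bi}. Lie theories with finitely many operations were later found one class at a time: for diassociative loops by Malcev \cite{Ma}, for Moufang loops by Kuzmin \cite{Ku}, and for Bol loops by Sabinin and Mikheev \cite{SM1}. Akivis \cite{A2} called a class of webs closed if its members are determined by a finite jet. Shelekhov \cite{Sh} proved that hexagonal webs are closed. The problem of which closure conditions give closed classes is discussed in \cite{AS}, where sufficient conditions are found. The passage from closedness to analyticity in this theory uses several derivatives of the web. For questions of smoothness in loops see \cite{HS}, \cite{NS}.

\medskip

We answer the question for all closure conditions at once. A closure figure comes with a linear relation among its points. We call a closure condition regular if these relations pass the elementary test of Definition (\ref{defreg}). The main result, Theorem (\ref{thmmain}), states that the following are equivalent:
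\begin{itemize}
\item[-] the condition is regular;
\item[-] the Hausdorff series is determined by finitely many terms;
\item[-] the Hausdorff series always converges (Lie's third theorem);
\item[-] every web of class $C^1$ is analytic in suitable coordinates (Hilbert's fifth problem in its differentiable form).
\end{itemize}
The last property takes most of the work. A $C^1$ web has no torsion and no curvature, so the differential equations of the classical theory cannot be written down for it. As far as we know, the result is new even for the hexagon condition.

\medskip

Section 1 contains the definition of the Hausdorff series of a web. In section 2 we linearize closure conditions. In section 3 we prove convergence, using Cartan's method of solving structure equations along rays, cf.\ \cite{Br}.

Sections 4 and 5 treat $C^1$ webs. We measure, at every point and every scale, how far a web is from an analytic one. The scheme of improving such an error by a blow-up argument is taken from the regularity theory of elliptic equations, cf.\ \cite{Si}. The additional difficulty here is that the three coordinate changes are arbitrary functions, which can only be controlled along the leaves of the web.

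In section 6 we prove the converse statements, and we show that Lie's third theorem fails for an identity that is not isotopy-invariant.

\section{Webs and their Hausdorff Series.}

Let $K$ be a field of characteristic 0, and let $E=K^d$.

\begin{defn}
A web is a map $F:(E\times E,0)\to(E,0)$ whose two partial derivatives at $0$ are invertible. It may be a formal power series, an analytic germ ($K=\R,\C$), or a germ of class $C^1$ ($K=\R$). Its leaves are the fibres of $\pi_1=x$, $\pi_2=y$ and $\pi_3=F(x,y)$.

An equivalence from $F$ to $G$ is a triple $\psi$ of invertible maps of the same kind with $\psi_3\circ F=G\circ(\psi_1\times\psi_2)$. A web is a loop if $F(x,0)=x$ and $F(0,y)=y$. The isotopes of $F$ are the loops equivalent to $F$ at base points near $0$.

A function $f(x,y)$ is called normal if it vanishes for $x=0$, for $y=0$ and for $x=y$. It is called trivial if it is of the form $g_1(x)+g_2(y)+g_3(x+y)$. A web $F$ is called normal if $F-x-y$ is normal.
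\end{defn}

An equivalence between loops has $\psi_1=\psi_2=\psi_3$, so it is an isomorphism. Since $2^n\neq2$ for $n\geq2$, every polynomial is uniquely the sum of a trivial and a normal one.

\begin{lemma}\label{lemnormal}
For every formal web $F$ and every $e\in GL(E)$ there is a unique equivalence $\psi$ from $F$ to a normal web $H$ with $d\psi_3(0)=e^{-1}$. The coefficients of $\psi$ and $H$ are universal polynomials in those of $F$, in $e^{\pm1}$, and in the inverses of the partial derivatives of $F$ at $0$.

If $F$ converges and depends analytically on parameters, the same holds for $\psi$ and $H$.
\end{lemma}

\begin{proof}
We must take $\psi_1(x)=\psi_3(F(x,0))$ and $\psi_2(y)=\psi_3(F(0,y))$, so we can assume that $F$ is a loop. The remaining condition $\psi_3(F(x,x))=2\psi_3(x)$ is solved degree by degree, dividing by $2^n-2$. In the convergent case let $\sigma(x)=x/2+O(|x|^2)$ be the inverse of the squaring map. Then $2^n\sigma^n$ converges uniformly near $0$, and its limit is $e\psi_3$.
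\end{proof}

\begin{defn}
The series $H=x+y+\sum_{n\geq2}H_n$, with $H_n$ homogeneous of degree $n$, is called the Hausdorff series of $F$. It is unique up to $GL(E)$.
\end{defn}

For a Lie group this is the Campbell-Baker-Hausdorff series. For the loop of elements near $1$ in a non-associative algebra it is the value of the series of \cite{GH}.

For $K=\R,\C$ and a normal series $G$, let $|G_n|$ be the maximum of $|G_n(x,y)|$ over complex $x,y$ with $|x|,|y|\leq1$. We put
\begin{equation*}
\lambda(G)=\sup_{n\geq2}|G_n|^{1/(n-1)}.
\end{equation*}
Rescaling $G$ to $\rho^{-1}G(\rho x,\rho y)$ multiplies $\lambda$ by $\rho$.

\begin{lemma}\label{lemshift}
Let $\lambda=\lambda(G)$ be small, and let $|q|\leq10$. Let $T$ be the equivalence from $G$, based at $q$, to a normal series $G^q$, with $dT_3=\id$ at $G(q)$. Then $\lambda(G^q)=O(\lambda)$, and $dT_j=\id+O(\lambda)$ on the ball of radius $20$.
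\end{lemma}

\begin{proof}
After rescaling by $1/\lambda$ we have a bounded family of holomorphic maps on a fixed ball, and a base point of size $O(\lambda)$. The construction in Lemma (\ref{lemnormal}) is uniform on this family.
\end{proof}

From now on we assume that webs have the linear part $x+y$.

\section{Closure Conditions and their Symbols.}

\begin{defn}
A figure consists of a finite set $I=I_1\sqcup I_2\sqcup I_3$ of lines and of points $0,1,\dots,m$. Each point is a triple of lines, one from each $I_j$, and each line belongs to some point. For an element of $E^I$, let $x_i,y_i,z_i$ be its entries at the three lines of the point $i$.

We require that the linear forms $e_i=x_i+y_i-z_i$, $1\leq i\leq m$, are independent, and that $\sum_{i=0}^mc_ie_i=0$ for some $c_i\in\Q$ with $c_0=1$. Thus the figure closes in the additive group.

A web satisfies the figure if, near $0$, the equations $F(x_i,y_i)=z_i$ for $1\leq i\leq m$ imply $F(x_0,y_0)=z_0$. A closure condition $\cC$ is a set of figures.
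\end{defn}

Closure conditions are invariant under equivalence and under a small change of the base point.

\begin{remark}
A product or quotient in an isotope of $F$ is constructed in finitely many steps, each of which adds one new line and one point on it. Hence every loop identity that holds in abelian groups gives a figure, and $F$ satisfies this figure if and only if all its isotopes satisfy the identity, cf.\ \cite{AS}. So our results apply to every isotopy-invariant variety of loops that contains the abelian groups.
\end{remark}

Let $R\subset\Q^I$ be the common kernel of the $e_i$, and fix a complement of $R$. Put $A_i=(x_i,y_i):R\to\Q^2$. The space $R$ contains the translations, a copy of $\Q^2$ on which every $A_i$ is the identity.

Every small $\xi\in R\otimes E$ is the $R$-component of a unique solution of the equations $F(x_i,y_i)=z_i$, $1\leq i\leq m$. Let $p_i(\xi)=(x_i,y_i)$ be the points of this solution, and let $W_F(\xi)=F(x_0,y_0)-z_0$. The figure is satisfied if and only if $W_F=0$. For formal webs this is the definition. If $F=x+y+f$, the relation among the $e_i$ gives
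\begin{equation}\label{eqdefect}
W_F(\xi)=\sum_ic_if(p_i(\xi)).
\end{equation}
The symbol of the figure is the linear operator
\begin{equation*}
(\mu f)(\xi)=\sum_ic_if(A_i\xi).
\end{equation*}
The sum of the $c_i$ over the points of any line is $0$. Hence $\mu$ annihilates trivial functions.

\begin{defn}\label{defreg}
A slope is a nonzero linear form $\ell$ on $\Q^2$, up to a factor. It divides the points of a figure into classes, where $i$ and $k$ are in the same class if $\ell A_i=\ell A_k$.

The slope is characteristic for the figure if $\sum c_i=0$ over each class. It is multiple if in addition $\sum c_iA_i=0$ over each class. The slopes $\ell_1=x$, $\ell_2=y$, $\ell_3=x+y$ are always characteristic.

A closure condition $\cC$ is called regular if
\begin{itemize}
\item[(a)] no slope other than $\ell_1,\ell_2,\ell_3$ is characteristic for all its figures, and
\item[(b)] none of $\ell_1,\ell_2,\ell_3$ is multiple for all its figures.
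\end{itemize}
\end{defn}

For all but finitely many slopes, the classes of a figure are the sets of points with equal $A_i$. So regularity of a finite set of figures is a finite computation. Moreover, every regular condition contains a finite regular one.

\begin{example}\label{exhex}
The hexagon condition says that $(xx)x=x(xx)$ in all isotopes. Here $\xi=(p,h)\in E^2\times E$, and up to sign and translation
\begin{equation*}
(\mu f)(p,h)=\Delta_{(0,h)}\Delta_{(h,0)}\Delta_{(h,-h)}f(p),
\end{equation*}
where $\Delta_uf(p)=f(p+u)-f(p)$. The slope $\alpha x+\beta y$ is characteristic if and only if $(t^\beta-1)(t^\alpha-1)(t^{\alpha-\beta}-1)=0$ as a function of $t$. For each $\ell_j$, a class consists of two distinct points with opposite coefficients. So the condition is regular.
\end{example}

For the rest of this section let $\cC$ be finite and regular. Let $v_j$ span $\ker\ell_j$. Let $V$ be a finite-dimensional $\Q$-vector space and $\Gamma=\Q^2\otimes V$. Let $S$ be the symmetric algebra of $\Gamma\otimes\C$, and let $\widehat S$ be its completion, with maximal ideal $\mathfrak m$. We write $\mathfrak p_j$ for the ideal generated by $v_j\otimes V$ in either ring.

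For a character $\chi:\Gamma\to\C^*$, let $J_\chi\subset\widehat S$ be the ideal generated by the series
\begin{equation*}
\sum_ic_i\,\chi(A_i\xi)\exp(A_i\xi),\qquad\xi\in R\otimes V,
\end{equation*}
for all figures of $\cC$. The set $K_\chi=\{v\in\Q^2:\chi(v\otimes V)=1\}$ is a subspace.

\begin{lemma}\label{lemlocal}
Let $\chi\neq1$. Then $J_\chi=\mathfrak p_j$ if $K_\chi=\ker\ell_j$ for some $j$, and $J_\chi=\widehat S$ otherwise.
\end{lemma}

\begin{proof}
Group the points according to the characters $\chi\circ A_i$. If $K_\chi=\ker\ell$, these groups are the classes of $\ell$. If $K_\chi=0$, they are the classes of a general slope.

Distinct characters are linearly independent over the polynomial functions of $\xi$. Hence $J_\chi+\mathfrak m^2$ contains $\sum c_i$ and $\sum c_iA_i\xi$, summed over any class. If $K_\chi$ is none of the $\ker\ell_j$, then (a) shows that $J_\chi$ contains a unit.

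If $K_\chi=\ker\ell_j$, then $J_\chi\subset\mathfrak p_j$ because $\ell_j$ is characteristic. By (b), $J_\chi+\mathfrak m^2$ contains $v_j\otimes V$. Since $\mathfrak p_j\cap\mathfrak m^2=\mathfrak m\mathfrak p_j$, Nakayama's lemma gives $J_\chi=\mathfrak p_j$.
\end{proof}

\begin{proposition}\label{propsymbol}
There is a number $N\geq2$, depending only on $\cC$, with the following properties.
\begin{itemize}
\item[(i)] A normal homogeneous polynomial of degree $n>N$ that is annihilated by the symbols of all figures is zero.
\item[(ii)] For $h_j\in E$ and $p,u_1,\dots,u_N\in E\times E$, the difference
\begin{equation*}
\Delta_{v_1\otimes h_1}\Delta_{v_2\otimes h_2}\Delta_{v_3\otimes h_3}\Delta_{u_1}\cdots\Delta_{u_N}f(p)
\end{equation*}
is a fixed finite linear combination of values $(\mu f)(\xi)$, where each $\xi$ is a fixed linear function of $(p,h,u)$.
\end{itemize}
\end{proposition}

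\begin{proof}
\begin{itemize}
\item[1)] Let $J\subset S$ be generated by all $\sum c_i(A_i\xi)^n$, $n\geq0$, and let $J^0=\mathfrak p_1\cap\mathfrak p_2\cap\mathfrak p_3$. Then $J\subset J^0$. Replacing $\xi$ by its multiples separates homogeneous components, so the ideal of the trivial character is $J\widehat S$.

Let $\theta\neq0$ be a linear form on $\Gamma\otimes\C$, and let $\chi=e^\theta$. As $V$ is divisible, $K_\chi=\{v:\theta(v\otimes V)=0\}$. The completion of $J$ at the point $\theta$ contains the expansions of the entire functions $\sum c_i\exp(A_i\xi)$, and these generate $J_\chi$. By Lemma (\ref{lemlocal}), $J$ and $J^0$ agree at $\theta$. Hence they agree in all degrees above some $N$.

Both ideals are functorial in $V$, and only Schur functors with at most two rows occur in $S$. So the number $N$ found for $\dim V=2$ works for all $V$.

\item[2)] Take $V=\Q^d$, and let $S$ act on polynomials by differentiation. If $\mu f=0$ for all figures, then $\sum c_if(p+A_i\xi)=0$, so $J$ annihilates $f$. If $f$ is homogeneous of degree $n>N$, it is therefore orthogonal to $J^0$. Thus it is a sum of three polynomials orthogonal to the $\mathfrak p_j$, which means that it is trivial. This proves (i).

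\item[3)] Let $V$ have a basis of $2N+3$ symbols, standing for the $h_j$ and the components of the $u_k$. The difference operator in (ii) is an element $\Delta$ of the group algebra $\C[\Gamma]$. We have to show that it lies in the ideal $\mathcal J$ generated by the elements $\sum c_i[A_i\xi]$. Rational coefficients can then be chosen by linear algebra.

Otherwise $\{a:a\Delta\in\mathcal J\}$ lies in a maximal ideal. This is the kernel of a character $\chi$, since $\C[\Gamma]$ has countable dimension. Expand elements at $\chi$ by $[\gamma]\mapsto\chi(\gamma)\exp(\gamma)$. The expansion of $\Delta$ lies in $J_\chi$. This follows from Lemma (\ref{lemlocal}) if $\chi\neq1$, and from 1) if $\chi=1$.

Finitely many generators of $\mathcal J$ generate $J_\chi$. Together with $\Delta$ they lie in the group algebra of a full lattice in $\Gamma$. This is a Noetherian ring whose completion at $\chi$ is $\widehat S$. By faithful flatness, $a\Delta\in\mathcal J$ for some $a$ with $\chi(a)\neq0$, a contradiction.
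\end{itemize}
\end{proof}

For $K=\R$, let $B(r)\subset E$ be the closed Euclidean ball of radius $r$, and let
\begin{equation*}
D(r)=\{(x,y):\ x,\,y,\,x+y\in B(r)\}.
\end{equation*}

\begin{lemma}\label{lemstable}
Let $f$ be continuous on $D(r)$. Suppose that for each figure $|\mu f-w|\leq\eta$ on a given ball around $0$, where $w$ is smooth. Then on a smaller set $D(c)$
\begin{equation*}
f=g_1(x)+g_2(y)+g_3(x+y)+h+O(\eta),
\end{equation*}
where the $g_j$ are continuous, $\Lip g_j=O(\Lip f)$, and $\|h\|_{C^k}=O(\|f\|_{C^0}+\max\|w\|_{C^k})$. The constants do not depend on $f$, $w$ or $\eta$.
\end{lemma}

\begin{proof}
We write $\equiv$ for equality up to terms like $h+O(\eta)$. Let $S_j$ be the average of the translations by $v_j\otimes E$ with a smooth weight of small support. Let $S_0$ be such an average over $E\times E$. The operators $S_0$ and $S_jS_k$, for $1\leq j<k\leq3$, are smoothing.

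Average the identity of Proposition (\ref{propsymbol})(ii) over all increments except $h_1$. This gives
\begin{equation*}
\Delta_{v_1\otimes h_1}(1-S_2)(1-S_3)(1-S_0)^Nf\equiv0,
\end{equation*}
and so $\Delta_{v_1\otimes h_1}(f-S_2f-S_3f)\equiv0$, jointly in $p$ and $h_1$. Choose $h_1$ so that it moves $(x,y)$ to $(x,0)$. We get $f\equiv g_1(x)+S_2f+S_3f$, where $g_1(x)=(f-S_2f-S_3f)(x,0)$.

By symmetry $f\equiv g_2(y)+S_1f+S_3f$, and applying $S_2$ gives $S_2f\equiv g_2(y)$. In the same way $S_3f\equiv g_3(x+y)$.
\end{proof}

\section{Convergence of the Hausdorff Series.}

Let $\cC$ be regular. The tuple $\ba=(H_2,\dots,H_N)$ is called the tangent algebra of a formal web satisfying $\cC$.

\begin{proposition}\label{propfinite}
There are polynomial maps $\Phi_n$ such that $H_n=\Phi_n(\ba)$ for every normal formal web satisfying $\cC$, also over any commutative $\Q$-algebra.

If $\cC$ is finite and $k$ is large (depending on $d$), then every normal polynomial web $G$ of degree $\leq k$ whose defects $W_G$ vanish up to degree $k$ is the $k$-jet of a normal formal web satisfying $\cC$.
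\end{proposition}

\begin{proof}
By (\ref{eqdefect}), the part of degree $n$ of $W_H$ is $\mu H_n$ plus a polynomial in $H_2,\dots,H_{n-1}$. For $n>N$, Proposition (\ref{propsymbol})(i) gives a left inverse of the symbols on normal polynomials. This defines $\Phi_n$ recursively.

The series $x+y+\sum\Phi_n(\ba)$ satisfies $\cC$ if and only if $\ba$ solves a sequence of polynomial equations, one set in each degree. By Hilbert's basis theorem, finitely many degrees suffice.
\end{proof}

\begin{thm}\label{thmconv}
Let $K=\R$ or $\C$. There is a power series $\Psi(\ba;x,y)$, convergent near $0$ in all variables, such that $H=\Psi(\ba;\cdot,\cdot)$ for every normal formal web on $E$ that satisfies $\cC$ and has small $\ba$.

Consequently every such web converges, whatever the size of $\ba$, and
\begin{equation}\label{eqlambda}
\lambda(H)\leq C\max_{2\leq n\leq N}|H_n|^{1/(n-1)}.
\end{equation}
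If two such webs have small tangent algebras $\ba,\ba'$, they differ by $O(|\ba-\ba'|)$ on the complex ball of radius $50$.
\end{thm}

\begin{proof}
\begin{itemize}
\item[1)] Let $P$ be the formal neighbourhood of $o=(0,0,\id)$ in $E\times E\times GL(E)$, and let $U=E\oplus E\oplus\mathfrak{gl}(E)$. For a point $z=(a,b,e)$ of $P$, Lemma (\ref{lemnormal}) gives an equivalence $\psi^z$ from $H$, based at $(a,b)$, to a normal web $H^z$. This web satisfies $\cC$. Let $\ba(z)$ be its tangent algebra. The map
\begin{equation*}
\Theta_z(a',b',e')=\bigl(\psi^z_1(a'),\ \psi^z_2(b'),\ d\psi^z_3(H(a',b'))\,e'\bigr)
\end{equation*}
sends $z$ to $o$. Its differential at $z$ defines a coframe $\omega$ on $P$ with values in $U$. Let $X_u$ be the vector field with $\omega(X_u)=u$.

By the uniqueness in Lemma (\ref{lemnormal}), $\Theta_z$ carries the form $\omega$ and the function $\ba$ of the web $H$ to those of the web $H^z$. Hence their derivatives at $z$, written in the coframe, are universal polynomials in finitely many $H^z_n$. By Proposition (\ref{propfinite}),
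\begin{equation*}
X_u\ba=\alpha(\ba)u,\qquad d\omega(X_u,X_{u'})=\beta(\ba)(u,u'),
\end{equation*}
where the polynomial maps $\alpha$ and $\beta$ depend only on $\cC$ and $d$.

\item[2)] Use the coordinates $t\mapsto\exp(X_t)o$, $t\in U$, on $P$. Along the ray $\sigma t$, the functions $\ba(\sigma t)$ and $\Omega(\sigma)=\sigma\,\omega_{\sigma t}(u)$ satisfy
\begin{equation*}
\frac{d\ba}{d\sigma}=\alpha(\ba)t,\qquad\frac{d\Omega}{d\sigma}=u+\beta(\ba)(t,\Omega),\qquad\Omega(0)=0.
\end{equation*}
These are analytic ordinary differential equations. They can be solved for every small initial value $\ba(0)$, whether or not it comes from a web. So $\omega$ and the fields $X_u$ are given by convergent series in $(\ba(0),t)$.

\item[3)] The functions $a$, $b$ and $H(a,b)$ on $P$ are constant along $X_u$ if $u=(u_1,u_2,\ast)$ lies in the subspace $U_1$, $U_2$, $U_3$ given by $u_1=0$, $u_2=0$, $u_1+u_2=0$ respectively. As complements of these subspaces we take the first, the second and again the first summand $E$.

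Let $\varpi_j$ be the $E$-component of the inverse of $(u,u')\mapsto\exp(X_{u'})\exp(X_u)o$, where $u\in E$ and $u'\in U_j$. It is a convergent series in $(\ba(0),t)$. For our web, $\varpi_1,\varpi_2,\varpi_3$ are formal functions of $a$, $b$, $H(a,b)$, with linear part $\id$.

On the slice $t\in E\oplus E\oplus0$, express $\varpi_3$ through $\varpi_1$ and $\varpi_2$. The result is a web that depends analytically on $\ba(0)$ and is formally equivalent to $H$. Its normal form is $\Psi$. The other assertions follow by rescaling.
\end{itemize}
\end{proof}

\begin{proposition}
For regular $\cC$, the analytic local loops satisfying $\cC$ form a category equivalent to that of the finite-dimensional algebras in a variety with finitely many multilinear operations.
\end{proposition}

\begin{proof}
The operations are the polarizations of $H_2,\dots,H_N$. The left inverses in Proposition (\ref{propfinite}) can be chosen functorially in $E$, because polynomial functors are semisimple in characteristic 0. Then the $\Phi_n$ are expressions in the operations, and the equations $W_H=0$ are identities. By Theorem (\ref{thmconv}), every algebra satisfying them comes from an analytic loop.

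A homomorphism of normal loops commutes with $x\mapsto2x$, so it is linear. A linear map that preserves the operations preserves all $\Phi_n$.
\end{proof}

\section{Approximation of $C^1$ Webs.}

In sections 4 and 5, $K=\R$ and $\cC$ is finite and regular. Constants may depend on $\cC$ and $d$, and on the integer $M\geq2$ where it occurs.

\begin{defn}
A web $F$ is called $\varepsilon$-flat if it is of class $C^1$ on $D(10)$, its derivative there is within $\varepsilon$ of that of $x+y$, and the figures of $\cC$ close whenever their points lie in $D(10)$. For $q=(a,b)$ let
\begin{equation*}
F_{q,r}(x,y)=r^{-1}\bigl(F(a+rx,b+ry)-F(a,b)\bigr).
\end{equation*}

A model is a real normal series $G$ with $\lambda(G)\leq1/100$. It is called exact if it satisfies $\cC$.

An approximation of $F$ is a pair $(\psi,G)$, where $G$ is a model and the $\psi_j:E\to E$ are continuous maps with $\psi_j(0)=0$ and $|\psi_j\pi_j-\pi_j|\leq1/5$ on $D(1)$. Its error is the maximum of $|\psi_3\circ F-G\circ(\psi_1\times\psi_2)|$ on $D(1)$. We put
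\begin{equation*}
e_M(F)=\inf\bigl(\text{error}+\lambda(G)^M\bigr).
\end{equation*}
\end{defn}

If $F$ is a $C^1$ web satisfying $\cC$, then $F_{0,r}$ is $\varepsilon$-flat for small $r$. If $F$ is $\varepsilon$-flat, so is $F_{q,r}$ for $q\in D(2)$ and $r\leq1/2$. The pair $(\id,x+y)$ shows that $e_M(F)\leq2\varepsilon$.

The next lemma says that approximations are unique up to linear maps.

\begin{lemma}\label{lemcompare}
There are $C$ and $\varepsilon_0>0$ with the following property. Let $F$ be $\varepsilon_0$-flat. Let $(\psi,G)$ and $(\psi',G')$ be approximations with $\lambda(G),\lambda(G')\leq\varepsilon_0$ and with errors at most $\delta$, where $0<\delta\leq\varepsilon_0$. Assume that either $\lambda(G)^M,\lambda(G')^M\leq\delta$, or both models are exact.

Then there is a linear map $L$ with $\|L^{\pm1}\|\leq2$ such that $|\psi_j'\pi_j-L\psi_j\pi_j|\leq C\delta$ on $D(0.99)$, and such that
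\begin{equation*}
Q=G'\circ(L\times L)-L\circ G
\end{equation*}
is bounded by $C\delta$ on the complex ball of radius $20$.
\end{lemma}

\begin{proof}
It suffices to show that every sequence of such data with $\varepsilon_0\to0$ has a subsequence for which the assertion holds with some $C$. We omit the index and pass to subsequences freely.

We replace $F$ by its isotope at $0$, written $xy$. It still tends to $x+y$ in $C^1$. The three maps $\psi_j$ now agree up to $O(\delta)$ with $u=\psi_3$. Thus $u(xy)=G(ux,uy)+O(\delta)$ on $D(r)$ for each $r<1$, and likewise for $u'=\psi_3'$.
\begin{itemize}
\item[1)] Let $g$ be a bounded sequence of continuous functions on $B(r)$. Suppose that $g(xy)-g(x)-g(y)$ tends to a smooth function, locally uniformly in the interior of $D(r)$. Then a subsequence of $g$ tends to a smooth function, locally uniformly in the interior of $B(r)$.

To see this, integrate over $y$ against a smooth probability density $\phi$ with small support. The substitution $z=xy$ has Jacobian $1+o(1)$, so
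\begin{equation*}
\int g(xy)\phi(y)\,dy=\int g(z)\phi(z-x)\,dz+o(1).
\end{equation*}
Hence $g$ is within $o(1)$ of a sequence that is bounded in every $C^k$.

\item[2)] By 1), $u$ and $u'$ tend to additive maps. These are linear and within $1/5$ of $\id$. After composing with their inverses, we can assume that $u,u'\to\id$.

Choose $L$ to minimize the maximum $\nu$ of $|u'-Lu|$ on $B(0.995)$, and put $g=u'-Lu$. Then $L\to\id$, and on $D(r)$, $r<0.995$,
\begin{equation}\label{eqcompare}
g(xy)-g(x)-g(y)=Q(ux,uy)+O(\delta)+o(\nu).
\end{equation}
On the complex ball of radius $20$, $Q$ is bounded by a constant times the sum of $\delta$ and the norm of a fixed finite jet of $Q$. In the first case this holds because the terms of degree $>M$ are $O(\lambda(G)^M+\lambda(G')^M)$. In the exact case it follows from Theorem (\ref{thmconv}).

By (\ref{eqcompare}), $Q=O(\nu+\delta)$ on a set that becomes dense in $D(1/2)$. Montel's theorem now shows that the jet is $O(\nu+\delta)$. So $Q=O(\nu+\delta)$ on the complex ball.

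\item[3)] It remains to exclude $\nu/\delta\to\infty$. In that case $Q/\nu$ converges, and by 1) and (\ref{eqcompare}), $g/\nu$ tends to a smooth function $\bar g$. Since the models are normal, $g(xx)=2g(x)+O(\delta)$. Hence $\bar g(2x)=2\bar g(x)$, and $\bar g$ is linear.

So $g-\nu\bar g\circ u=o(\nu)$ on $B(1/2)$. Every point of $B(0.995)$ is the square of a point of $B(1/2)$, so the same holds on $B(0.995)$. This contradicts the choice of $L$.
\end{itemize}
\end{proof}

\begin{remark}\label{remstraight}
Let $F$ be $\varepsilon$-flat, with $\varepsilon$ small, and compare an approximation $(\psi,G)$ with $(\id,x+y)$. Let $\delta$ be its error, with $\lambda(G)^M$ added if $G$ is not exact, and suppose that $\delta$ is small. After composing with a linear map we get $\psi_j\pi_j=\pi_j+O(\varepsilon+\delta)$ on $D(0.99)$. We call this straightening. It changes the error and $\lambda(G)$ by bounded factors.

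For exact $G$ with $\lambda(G)\leq\varepsilon_0$ we also get $\lambda(G)=O((\varepsilon+\delta)^{1/N})$, by (\ref{eqlambda}).
\end{remark}

\begin{lemma}\label{lemdefect}
Let $F$ be $\varepsilon$-flat. Let $(\psi,G)$ be a straightened approximation whose error and $\lambda(G)^M$ are at most $\delta$, where $\varepsilon$ and $\delta$ are small. Put $f=\psi_3\circ F-G\circ(\psi_1\times\psi_2)$. For $\xi$ in a fixed small ball, let $p_i(\xi)$ be the points of a figure of $F$. Then
\begin{equation*}
\sum_ic_if(p_i(\xi))=-W_G(\xi')+O(\lambda(G)\delta),\qquad\xi'=\xi+O(\varepsilon+\delta).
\end{equation*}
Moreover, $W_G=O(\delta)$ on a fixed complex ball.
\end{lemma}

\begin{proof}
Apply $\psi$ to the lines of the figure. This gives an element of $E^I$ with $G(x_i,y_i)-z_i=-f(p_i)$ for all $i\geq0$, because the figure of $F$ closes. Let $\xi'$ be its $R$-component. It is within $O(\delta)$ of the solution for $G$ with parameter $\xi'$.

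The function $\sum c_i(G(x_i,y_i)-z_i)$ on $E^I$ has derivative $O(\lambda(G))$, and its value at that solution is $W_G(\xi')$. This proves the formula.

Thus $W_G=O(\delta)$ on an almost dense subset of a real ball. By rescaling, its part of degree $>M$ is $O(\lambda(G)^M)$. Hence its remaining coefficients are $O(\delta)$ too.
\end{proof}

\begin{proposition}\label{propfirst}
There is an $\alpha\in(0,1]$ such that, for small $\varepsilon$, every $\varepsilon$-flat web satisfies $e_M(F_{q,r})=O(r^\alpha)$ for $q\in D(2)$ and $r\leq1/2$.
\end{proposition}

\begin{proof}
We use only the model $x+y$, and maps with $\Lip(\psi_j-\id)\leq1/10$. Suppose that $F$ has such an approximation with error $\leq\delta\leq2\varepsilon$. We show that $F_{0,\rho}$ has one with error $\leq\delta/2$, for a fixed $\rho$. The assertion follows by iteration, starting from $\psi=\id$.
\begin{itemize}
\item[1)] We first reduce the Lipschitz constants. For $x,z,h\in B(1/4)$ choose $y$ with $F(x,y)=z$. Then $F(x+h,y)=z+h+O(\varepsilon|h|)$, and therefore
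\begin{equation*}
\psi_1(x+h)-\psi_1(x)=\psi_3(z+h)-\psi_3(z)+O(\delta+\varepsilon|h|).
\end{equation*}
The same holds for $\psi_2$. So all these increments agree, up to $O(\delta+\varepsilon|h|)$, with
\begin{equation*}
v(h)=\int(\psi_3(z+h)-\psi_3(z))\phi(z)\,dz,
\end{equation*}
where $\phi$ is a smooth probability density on $B(1/4)$. The difference $dv(h)-dv(0)$ is the integral of the same increment against $-d\phi$. It is $O(\varepsilon)$, because $\int d\phi=0$.

Put $L=dv(0)$, so that $\|L-\id\|\leq1/10$. The increments of $L^{-1}\psi_j-\id$ on $B(1/8)$ are $O(\delta+\varepsilon|h|)$. Inf-convolution of each component with a multiple of $\varepsilon|\cdot|$ gives maps $\psi_j^*=L^{-1}\psi_j+O(\delta)$ on $B(1/8)$ with $\Lip(\psi^*_j-\id)=O(\varepsilon)$. We can assume that $\psi_j^*(0)=0$.

\item[2)] Transform $F$ by $\psi^*$. On $D(1/10)$ the result is $x+y+f$, with $f=O(\delta)$ and $\Lip f=O(\varepsilon)$. Its figures exist by the contraction principle, and they close. Their points satisfy $p_i(\xi)=A_i\xi+O(\delta)$. So (\ref{eqdefect}) gives $\mu f=O(\varepsilon\delta)$.

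Apply Lemma (\ref{lemstable}), and put the affine part of $h$ into the $g_j$. On $D(2\rho)$ we get
\begin{equation*}
f=g_1(x)+g_2(y)+g_3(x+y)+O(\rho^2\delta+\varepsilon\delta),
\end{equation*}
with $\Lip g_j=O(\varepsilon)$ and $g_j(0)=0$. Extend the $g_j$ to $E$, keeping this bound, and compose the $\psi_j^*$ with $\id+g_1$, $\id+g_2$ and $\id-g_3$.

After rescaling we have an approximation of $F_{0,\rho}$ with error $O(\rho\delta+\varepsilon\delta/\rho)$ and with $\Lip(\psi_j-\id)=O(\varepsilon)$. Choose first $\rho$ and then $\varepsilon$ small.
\end{itemize}
\end{proof}

\section{Analyticity of $C^1$ Webs.}

To improve the exponent $\alpha$ we must use curved models. The argument above then fails, because the error may oscillate on a scale much finer than the distance between a curved and a straight figure. The next lemma uses the information at smaller scales to show that such oscillations can be removed by a change of coordinates.

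\begin{lemma}\label{lemkey}
There is a constant $C$ such that for every small $\rho>0$ there is an $\varepsilon>0$ with the following property. Let $F$ be $\varepsilon$-flat and $\delta>0$. Suppose that $e_M(F)\leq\delta$, and that $e_M(F_{q,s})\leq\delta s^\alpha$ for all $q\in D(1/2)$ and $s\leq1/2$. Then $e_M(F_{0,\rho})\leq C\rho^M\delta$.
\end{lemma}

\begin{proof}
Fix $\rho$, and define $s$ by $s^\alpha=\rho^{M+1}$. It suffices to prove the estimate along a subsequence of any sequence with $\varepsilon\to0$. As $e_M(F_{0,\rho})\leq2\varepsilon$, we can assume that $\delta\to0$. Below, $C$ is independent of $\rho$ and of the sequence, whereas $O(\cdot)$, $o(\cdot)$ and the word bounded refer to the sequence with $\rho$ fixed.

Choose a straightened approximation $(\psi,G)$ whose error and $\lambda(G)^M$ are at most $C\delta$. Put
\begin{equation*}
f=\delta^{-1}\bigl(\psi_3\circ F-G\circ(\psi_1\times\psi_2)\bigr),\qquad|f|\leq C.
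\end{equation*}
We call a sequence of functions $\eta$-tame if it is uniformly within $\eta+o(1)$ of a bounded sequence with bounded Lipschitz constants.
\begin{itemize}
\item[1)] We claim that for each $q\in D(1/4)$ there are bounded sequences $g_j$ such that $f-\sum_jg_j\pi_j$ is $Cs^{1+\alpha}$-tame on $q+D(s/2)$.

Move the base point of $G$ to the image of $q$, by Lemma (\ref{lemshift}), and let $u_j=T_j\psi_j$. Then $u_3\circ F-G^q\circ(u_1\times u_2)=\delta f+o(\delta)$. After rescaling, and after subtracting a constant of size $O(\delta)$ from $u_3$, this is an approximation of $F_{q,s}$.

The hypothesis gives a second approximation $(\psi',G')$ of $F_{q,s}$. In the original units its error is at most $2\delta s^{1+\alpha}$. By Lemma (\ref{lemcompare}), $\psi_j'=L(u_j+\delta k_j)$ with bounded $k_j$, and $Q=G'\circ(L\times L)-L\circ G^q$ is $O(\delta)$ in $C^1$. Since $\lambda(G')\to0$, we obtain
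\begin{equation*}
\begin{split}
&L^{-1}\bigl(\psi'_3\circ F-G'\circ(\psi_1'\times\psi_2')\bigr)\\
&\qquad=\delta\bigl(f+k_3\pi_3-k_1\pi_1-k_2\pi_2\bigr)-L^{-1}Q(u_1,u_2)+o(\delta).
\end{split}
\end{equation*}
The $u_j$ tend to translations, so the claim follows.

\item[2)] We join these decompositions along the leaves. On the leaves of $\pi_1$ we use the coordinate $y$, and on those of $\pi_2$ and $\pi_3$ the coordinate $x$. Let $f_{j,b}(\zeta)$ be the average of $f$ over the leaf $\pi_j=\zeta$, with a smooth weight of radius $s/20$ centred at $b$.

Let $\zeta$ and $b$ be within $s/20$ of the values that belong to $q$. Then $f_{j,b}-g_j$ is $Cs^{1+\alpha}$-tame. Indeed, for $k\neq j$ the map $\pi_k$ is a coordinate on the leaf, and it tends in $C^1$ to an affine one. So the average of $g_k\pi_k$ is, up to $o(1)$, a constant or the convolution of a bounded function with the weight.

In particular $f_{j,b}-f_{j,b'}$ is $Cs^{1+\alpha}$-tame for neighbouring $b$ and $b'$. For $q\in D(1/8)$ we reach $b=0$ in $C/s$ such steps. Hence $g_j-f_{j,0}$ is $Cs^\alpha$-tame near $\pi_j(q)$. Therefore
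\begin{equation*}
f^\flat=f-\sum_jf_{j,0}\,\pi_j
\end{equation*}
is $Cs^\alpha$-tame near each point of $D(1/8)$, and so on $D(1/8)$, by a partition of unity. Also $|f^\flat|\leq C$. By the Arzel\`a-Ascoli theorem there is a continuous $f_\infty$ with $|f^\flat-f_\infty|\leq Cs^\alpha+o(1)$ along a subsequence.

\item[3)] For a figure of $F$ we have $\sum c_if^\flat(p_i)=\sum c_if(p_i)$, since the coefficients add up to zero on each line. By Lemma (\ref{lemdefect}), $-W_G/\delta$ tends along a subsequence to a holomorphic function $w$ with $|w|\leq C$, and $|\mu f_\infty-w|\leq Cs^\alpha$.

Apply Lemma (\ref{lemstable}). Replace $h$ by its Taylor polynomial of degree $M$, and split this into a trivial part and a normal part $P$. The coefficients of $P$ are at most $C$. We obtain bounded sequences $\gamma_j$ of continuous functions with
\begin{equation*}
\Bigl|f-\sum_j\gamma_j\pi_j-P\Bigr|\leq C\rho^{M+1}+o(1)\qquad\text{on }D(2\rho).
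\end{equation*}
Since $f(0)=0$, we can assume that $\gamma_j(0)=0$.

\item[4)] Take the maps $\psi_1+\delta\gamma_1$, $\psi_2+\delta\gamma_2$, $\psi_3-\delta\gamma_3$ and the model $G+\delta P$. Their error on $D(\rho)$ is at most $C\rho^{M+1}\delta+o(\delta)$. As $\deg P\leq M$, we have $\lambda(G+\delta P)^M\leq C\delta$. Rescaling by $\rho$ gives the assertion.
\end{itemize}
\end{proof}

\begin{proposition}\label{propdecay}
For every $M$ there is an $\varepsilon>0$ such that every $\varepsilon$-flat web satisfies $e_M(F_{q,r})=O(r^{M-1})$ for $q\in D(1)$ and $r\leq1/4$.
\end{proposition}

\begin{proof}
Let $|q|$ be the norm with unit ball $D(1)$. For $\kappa>0$ put $w(t)=t^{M-1}+\kappa t^\alpha$. Let $\Lambda$ be the supremum of $e_M(F_{q,r})/w(t)$, where $|q|<2$, $0<t\leq1$ and $r=t(2-|q|)/4$. It is finite by Proposition (\ref{propfirst}).

The smaller balls in Lemma (\ref{lemkey}), applied to $F_{q,r}$, have parameters $t'\leq2st$. So its hypothesis holds with $\delta=2^M\Lambda w(t)$. Hence
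\begin{equation*}
e_M(F_{q,\rho r})\leq C2^M\rho^M\Lambda w(t)\leq C2^M\rho\,\Lambda w(\rho t).
\end{equation*}
Choose $\rho$ with $C2^M\rho\leq1/2$. Then the quotients with $t\leq\rho$ are at most $\Lambda/2$, and the others are at most $2\varepsilon\rho^{1-M}$. Thus $\Lambda\leq2\varepsilon\rho^{1-M}$. Now let $\kappa\to0$.
\end{proof}

Let $\varepsilon_0$ belong to the exact case of Lemma (\ref{lemcompare}). It does not depend on $M$. Let $e(F)$ be the infimum of the errors of approximations by exact models with $\lambda\leq\varepsilon_0$.

\begin{proposition}\label{propexact}
For every $\beta>0$ there is an $\varepsilon>0$ such that every $\varepsilon$-flat web satisfies $e(F_{q,r})=O(r^\beta)$ for $q\in D(1)$ and small $r$.
\end{proposition}

\begin{proof}
Choose $k\geq2\beta$ as in Proposition (\ref{propfinite}), and let $M\geq2k$. By Proposition (\ref{propdecay}), $F_{q,r}$ has an approximation $(\psi,G)$ whose error and $\lambda(G)^M$ are at most $\delta=Cr^{M-1}$. By Lemma (\ref{lemdefect}), $W_G=O(\delta)$.

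Put $\lambda=\delta^{1/M}$, and rescale $G$ by $1/\lambda$. The $k$-jet of the result lies in a fixed compact set. It satisfies the polynomial equations for the $k$-jets of formal webs satisfying $\cC$ up to $O(\delta\lambda^{1-k})=O(\delta^{1/2})$.

By \L ojasiewicz's inequality (see \cite{BM}), on a compact set the distance to the zero set of a real polynomial map is at most a constant times a positive power of the norm of the map. So our jet is within $O(\delta^\theta)$ of the jet of a web satisfying $\cC$, where $\theta>0$ depends on $k$ but not on $M$.

Scaling back and using (\ref{eqlambda}), we get an exact model $H$ with $\lambda(H)=O(\lambda)$ and $H=G+O(\delta^\theta+\lambda^k)$ on $D(10)$. For large $M$ this is $G+O(r^\beta)$.
\end{proof}

Exact models can also be continued from small scales to larger ones.

\begin{lemma}\label{lemup}
There is a constant $C_0\geq1$, depending only on $\cC$ and $d$, such that for small $\varepsilon$, every $\varepsilon$-flat web, $q_0\in D(1)$ and $r\leq1/4$,
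\begin{equation*}
e(F_{q_0,1.1r})\leq C_0\sup_{q\in q_0+D(r)}e(F_{q,r}).
\end{equation*}
\end{lemma}

\begin{proof}
Rescale so that $q_0=0$ and $r=1$. Let $\delta\leq3\varepsilon$ be larger than the supremum. Choose straightened exact approximations $(\psi^q,H^q)$ on the sets $q+D(1)$, with errors $O(\delta)$, and write $(\psi^0,H)$ for the one at $q=0$. By Remark (\ref{remstraight}), all $\lambda(H^q)$ are small.

Let $q\in D(0.165)$, so that $q+D(0.99)$ contains $D(0.8)$. Move the base point of $H^q$ to the image of $0$ by Lemma (\ref{lemshift}), and apply Lemma (\ref{lemcompare}) on $D(0.8)$. This gives maps $\widetilde\psi^q_j$ that agree with the $\psi^0_j$ up to $O(\delta)$ on $B(0.7)$, and satisfy
\begin{equation}\label{eqdevelop}
\widetilde\psi_3^q\circ F=H\circ(\widetilde\psi^q_1\times\widetilde\psi^q_2)+O(\delta)\qquad\text{on }q+D(1).
\end{equation}

Define $\psi_1$, $\psi_2$ and $\psi_3$ on $B(1.2)$ by
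\begin{equation*}
\begin{split}
H\bigl(\psi_1(x),\psi_2^0(-x/2)\bigr)&=\psi_3^0\bigl(F(x,-x/2)\bigr),\\
H\bigl(\psi_1^0(-y/2),\psi_2(y)\bigr)&=\psi_3^0\bigl(F(-y/2,y)\bigr),\\
\psi_3(z)&=H\bigl(\psi_1^0(x'),\psi_2^0(z/2)\bigr),\quad\text{where }F(x',z/2)=z.
\end{split}
\end{equation*}
These maps are continuous, fix $0$, and are close to $\id$. They involve only values of $\psi^0$ on $B(0.7)$.

For $p=(x,y)\in D(1.1)$ take $q=0.15\,p$ and $z=F(p)$. The four points $p$, $(x,-x/2)$, $(-y/2,y)$ and $(x',z/2)$ lie in $q+D(1)$. Using (\ref{eqdevelop}) at the last three, we find $\psi_j\pi_j(p)=\widetilde\psi_j^q\pi_j(p)+O(\delta)$. Using it at $p$, we find that $(\psi,H)$ has error $O(\delta)$ at $p$.
\end{proof}

\begin{thm}\label{thmanalytic}
Every web of class $C^1$ that satisfies a regular closure condition is $C^1$-equivalent to an analytic web.
\end{thm}

\begin{proof}
\begin{itemize}
\item[1)] We can assume that $\cC$ is finite. Choose $\beta$ with $1.1^\beta>C_0$, and rescale $F$ so that it is flat enough for Proposition (\ref{propexact}) and Lemma (\ref{lemup}). Apply the lemma $n$ times, ending at the radius $1/20$. All centres stay in $D(1)$, and we get $e(F_{0,1/20})=O(C_0^n\,1.1^{-n\beta})$. So after one more rescaling, $e(F)=0$.

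\item[2)] Take exact approximations $(\psi^n,H^n)$ with errors at most $\delta_n$, where $\delta_n$ decreases to $0$. By Lemma (\ref{lemcompare}), all later terms are within $O(\delta_n)$ of the compact set of maps $L\psi^n$ with $\|L\|\leq2$. So a subsequence converges uniformly on $D(0.99)$. The models form a normal family. In the limit
\begin{equation*}
\psi_3\circ F=H\circ(\psi_1\times\psi_2),
\end{equation*}
where $H$ is analytic, and the $\psi_j$ are continuous and within $1/5$ of $\id$.

\item[3)] We use the theorem of \cite{RSS}: a locally compact set $Z\subset\R^n$ is a $C^1$ submanifold if for any two of its points there is a $C^1$ diffeomorphism between neighbourhoods of them in $\R^n$ that takes the first point to the second and $Z$ onto $Z$.

Let $Z$ be the graph of $\psi_1$ over the interior of $B(1/2)$. For fixed $y,y'$, the equation $F(x,y)=F(x',y')$ defines a local $C^1$ diffeomorphism $x\mapsto x'$. These maps act transitively on the ball, and $\psi_1$ intertwines them with the corresponding maps of $H$. Hence $Z$ is a $C^1$ submanifold of $E\times E$, of dimension $d$.

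The images of both projections $Z\to E$ contain a ball. For the second one this holds by a degree argument, as $|\psi_1-\id|\leq1/5$. By Sard's theorem each projection has a regular point, and by transitivity all points are regular. So $\psi_1$ is a local $C^1$ diffeomorphism. The same follows for $\psi_3$ and $\psi_2$ from $\psi_3(F(x,0))=\psi_1(x)$ and $\psi_3(F(0,y))=\psi_2(y)$.
\end{itemize}
\end{proof}

\section{The Criterion and a Divergent Hausdorff Series.}

\begin{thm}\label{thmmain}
For a closure condition $\cC$ the following are equivalent. Webs are real and of arbitrary finite dimension.
\begin{itemize}
\item[(i)] The condition $\cC$ is regular.
\item[(ii)] There is an $N$ such that the Hausdorff series of a formal web satisfying $\cC$ is determined by its terms of degree $\leq N$.
\item[(iii)] The Hausdorff series of every formal web satisfying $\cC$ converges.
\item[(iv)] Every $C^1$ web satisfying $\cC$ is $C^1$-equivalent to an analytic web.
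\item[(v)] Every $C^\infty$ web satisfying $\cC$ is carried to an analytic web by a triple of local homeomorphisms.
\end{itemize}
If $\cC$ is not regular, then (ii)--(v) fail already in dimension $2$.
\end{thm}

\begin{proof}
By Proposition (\ref{propfinite}) and Theorems (\ref{thmconv}) and (\ref{thmanalytic}), (i) implies the other statements.

Let $\cC$ be not regular, and let $g$ be a function of one variable that vanishes to second order at $0$. If (a) fails for the slope $\ell$, put $f=g(\ell)$. If (b) fails for $\ell=\ell_j$, put $f=\ell'\cdot g(\ell)$, where $\ell'$ is another slope. In both cases $\mu f=0$ for all figures. By (\ref{eqdefect}), the web
\begin{equation*}
\bigl((x,u),(y,v)\bigr)\mapsto\bigl(x+y,\ u+v+f(x,y)\bigr)
\end{equation*}
on $\R^2$ satisfies $\cC$.

Its Hausdorff series has the same form, with $f$ replaced by its normal part. The operator $\partial=\partial_x\partial_y(\partial_x-\partial_y)$ annihilates trivial functions, and $\partial f$ is a nonzero multiple of $g'''(\ell)$ or of $g''(\ell)$. So the monomials $g=t^n$ contradict (ii), and a divergent series $g$ contradicts (iii).

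Finally let $g(t)=e^{-1/t}$ for $t>0$, and $g(t)=0$ otherwise. By Example (\ref{exhex}), small hexagons close where $\ell<0$, but fail to close at points arbitrarily near $0$ where $\ell>0$. This is a topological property, and by the identity theorem no analytic web has it. So (iv) and (v) fail.
\end{proof}

\begin{example}
By Example (\ref{exhex}), every hexagonal web of class $C^1$ is analytic in suitable coordinates, in any dimension. Equivalently, a local $C^1$ loop all of whose isotopes satisfy $(xx)x=x(xx)$ is isomorphic to an analytic one. This includes groups, Moufang loops and Bol loops.
\end{example}

For identities that are required only at one base point, (ii) does not imply (iii). In a loop, let $x^2,x^4,x^8$ be formed by repeated squaring, and let ${}^zu=(zu)/z$. Put
\begin{equation*}
\begin{split}
c=c(x,y)&=(x^2y^2)/(xy)^2,\\
w(x,y)&=c(x^2,y^2)\big/\bigl(({}^xc\cdot{}^{x^2}c)({}^{xy}c\cdot{}^{x^2y}c)\bigr).
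\end{split}
\end{equation*}

\begin{thm}\label{thmcounter}
Consider the loop identity
\begin{equation}\label{eqidentity}
w(x^2,y^2)=w(x,y)^8\cdot\bigl({}^xw(x^4,y^4)\big/w(x^4,y^4)\bigr).
\end{equation}
The Hausdorff series of a formal loop satisfying it is determined by $H_2$ and $H_3$. There is a two-dimensional real formal loop satisfying it whose Hausdorff series diverges. Thus its tangent algebra $(H_2,H_3)$ belongs to no analytic loop satisfying (\ref{eqidentity}).
\end{thm}

\begin{proof}
\begin{itemize}
\item[1)] In a normal loop $x^2=2x$. Up to polynomials in $H_2,\dots,H_{n-1}$, the part of degree $n$ of $c$ is $(2^n-2)H_n$, and that of $w$ is $(2^n-4)(2^n-2)H_n$. So (\ref{eqidentity}) expresses $(2^n-8)(2^n-4)(2^n-2)H_n$ through lower terms. This determines $H_n$ for $n\geq4$.

\item[2)] For a normal series $\varphi(a,b)$ of order $\geq3$, consider the formal loop
\begin{equation*}
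(a,p)(b,q)=\bigl(a+b,\ p+e^aq+\varphi(a,b)\bigr).
\end{equation*}
The second coordinate of any word in $x=(a,p)$ and $y=(b,q)$ is linear in $(p,q,\varphi)$.

For $\varphi=0$ we have a metabelian group. There, in module notation, $c=x\cdot[x,y]$ and $[x^2,y^2]=(1+x)(1+y)\cdot[x,y]$, so $w=1$. Hence for general $\varphi$ we get $w(x,y)=(0,(B\varphi)(a,b))$, where $B=B_2B_1$ and
\begin{equation*}
\begin{split}
(B_1\varphi)(a,b)&=\varphi(2a,2b)-(1+e^{a+b})\varphi(a,b),\\
(B_2\varphi)(a,b)&=\varphi(2a,2b)-e^a(1+e^a)(1+e^b)\varphi(a,b).
\end{split}
\end{equation*}
The operator $B$ multiplies the lowest term, of degree $n$, by $(2^n-4)(2^n-2)$. So it is bijective on normal series of order $\geq3$.

\item[3)] Choose $\varphi$ with $B\varphi=ab(a-b)g(a)$, where $g=\sum g_na^n$ and $g_0=1$. Since ${}^x(0,u)=(0,e^au)$, the identity (\ref{eqidentity}) becomes
\begin{equation*}
g(2a)=g(a)+8(e^a-1)\,g(4a).
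\end{equation*}
This has a unique solution. Its coefficients are positive and satisfy $(2^n-1)g_n\geq2\cdot4^ng_{n-1}$, so $g$ diverges. As $B$ preserves convergence, $\varphi$ diverges.

The normalizing map $(a,p)\mapsto(a,\,pa/(e^a-1))$ converges. Hence the Hausdorff series diverges. The last assertion follows from 1) and Lemma (\ref{lemnormal}).
\end{itemize}
\end{proof}

\begin{remark}
Differentiability was used only to make the web $\varepsilon$-flat at some scale. We have not treated merely continuous webs, and we do not know whether a continuous web on a manifold that satisfies a regular closure condition must be analytic. For the associative law this is Hilbert's fifth problem for local groups.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A1} M.~A.~Akivis, Canonical expansions of the equations of a local analytic quasigroup, Dokl. Akad. Nauk SSSR 188 (1969).

\bibitem{A2} M.~A.~Akivis, Closed $G$-structures on a differentiable manifold, Problems in Geometry 7, VINITI, Moscow, 1975.

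\bibitem{AS} M.~A.~Akivis, A.~M.~Shelekhov, Geometry and Algebra of Multidimensional Three-Webs, Kluwer, 1992.

\bibitem{BM} E.~Bierstone, P.~Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988).

\bibitem{Bi} G.~Birkhoff, Analytical groups, Trans. Amer. Math. Soc. 43 (1938).

\bibitem{Br} R.~Bryant, Notes on exterior differential systems, arXiv:1405.3116.

\bibitem{GH} L.~Gerritzen, R.~Holtkamp, Hopf co-addition for free magma algebras and the non-associative Hausdorff series, J. Algebra 265 (2003).

\bibitem{HS} K.~H.~Hofmann, K.~Strambach, Topological and analytic loops, in: Quasigroups and Loops: Theory and Applications, Heldermann, 1990.

\bibitem{Ku} E.~N.~Kuzmin, The connection between Malcev algebras and analytic Moufang loops, Algebra i Logika 10 (1971).

\bibitem{Ma} A.~I.~Malcev, Analytic loops, Mat. Sb. 36 (1955).

\bibitem{MP} J.~Mostovoy, J.~M.~P\'erez-Izquierdo, Formal multiplications, bialgebras of distributions and nonassociative Lie theory, Transform. Groups 15 (2010).

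\bibitem{MPS} J.~Mostovoy, J.~M.~P\'erez-Izquierdo, I.~P.~Shestakov, A non-associative Baker-Campbell-Hausdorff formula, arXiv:1605.00953.

\bibitem{NS} P.~T.~Nagy, K.~Strambach, Loops in Group Theory and Lie Theory, de Gruyter, 2002.

\bibitem{RSS} D.~Repov\v s, A.~B.~Skopenkov, E.~V.~\v S\v cepin, $C^1$-homogeneous compacta in $\R^n$ are $C^1$-submanifolds of $\R^n$, Proc. Amer. Math. Soc. 124 (1996).

\bibitem{SM1} L.~V.~Sabinin, P.~O.~Mikheev, On analytic Bol loops, in: Webs and Quasigroups, Kalinin, 1982.

\bibitem{SM2} L.~V.~Sabinin, P.~O.~Mikheev, Infinitesimal theory of local analytic loops, Dokl. Akad. Nauk SSSR 297 (1987).

\bibitem{Sh} A.~M.~Shelekhov, The $G$-structure associated with a multidimensional hexagonal 3-web is closed, J. Geom. 35 (1989).

\bibitem{SU} I.~P.~Shestakov, U.~U.~Umirbaev, Free Akivis algebras, primitive elements, and hyperalgebras, J. Algebra 250 (2002).

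\bibitem{Si} L.~Simon, Schauder estimates by scaling, Calc. Var. Partial Differential Equations 5 (1997).

\end{thebibliography}

\end{document}
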